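\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\erf}{erf}

\title{Coherent state superpositions from optical parametric oscillators
with an amplitude linear in the number of heralding photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large coherent state superpositions are sought for optical quantum information
processing, and their cost is set by the number of photons that must be counted
to herald them. In this theoretical article, we describe a conditional
preparation in which the amplitude $\alpha$, rather than the size $\alpha^2$,
is proportional to this number. It uses one type-I and two type-II optical
parametric oscillators, three beam splitters and five photon counters. For large
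$\alpha$, a fidelity above 99\% is obtained with $6.4\,\alpha$ counted photons
and a success probability proportional to $\alpha^{-4}$. We prove that this
linear law is optimal: the best fidelity allowed by Gaussian optics and $n$
counts tends to $\max\{1/2,\erf(n/\sqrt2\alpha)\}$, so that 99\% requires
$2.58\,\alpha$ counts. We also prove that two-mode schemes with one counter,
including photon subtraction and its optimized generalizations, need at least of
order $\alpha^{3/2}$ counts. The gain is asymptotic, and no experiment or
simulation is reported.

\medskip\noindent\textbf{Keywords:} Quantum state engineering, Optical
parametric oscillator, Coherent state superposition, Photon counting, Stellar
rank
\end{abstract}

\section{Introduction}

Optical schemes for quantum computing and error correction rely on non-Gaussian
states, among which the coherent state superpositions (CSS)
$\ket{\Psi_\pm}\propto\ket{\alpha}\pm\ket{-\alpha}$ are a standard resource. In
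traveling fields they are usually prepared conditionally, by counting photons in
part of a Gaussian state. Morin \emph{et al.} \cite{morin} detailed this
technique for optical parametric oscillators (OPOs) below threshold. A type-II
OPO provided single photons, and the subtraction of one photon \cite{dakna} from
the output of a type-I OPO provided a CSS. The latter approximation only holds
for small amplitudes, $\alpha\approx1$. Here, the two kinds of OPO are combined
to reach any amplitude with an optimal scaling of the photon count.

Counting more photons gives larger states. Homodyne conditioning of a Fock state
\cite{ourjoumtsev} and generalized photon subtraction \cite{takase} give
$\alpha=\sqrt n$ for $n$ photons, and a recent experiment reached an effective
amplitude of 1.69 with $n=4$ \cite{endo}. Optimizing the Gaussian resource does
better. Hanamura \emph{et al.} \cite{hanamura} reduced the count threefold in
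their examples. Korolev \emph{et al.} \cite{korolev} optimized schemes with one
and two counters, and for one counter they fitted
$\alpha\approx0.40+0.78\,n^{0.73}$ at 99\% fidelity. Multistage schemes have
been designed to raise the success probability \cite{winnel,yung,conrad}. All
these methods are limited by the stellar fidelity \cite{certif}, which has been
computed numerically for CSS \cite{thesis,nauth,korolev}.

How many photons does a large CSS really cost, and can a setup of fixed size
approach this cost? Theorem~1 shows that five counters suffice to obtain
$\alpha\propto n$ with an inverse-polynomial success probability. Theorem~2
shows that this preparation tolerates losses of order $1/\alpha$. Theorem~3
gives the large-amplitude limit of the stellar fidelity in closed form, and
implies that no scheme has a better scaling. Theorem~4 shows that one counter is
restricted to $\alpha=O(n^{2/3})$. General synthesis methods \cite{fiurasek} can
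approach the stellar fidelity, but they use one subtraction stage per photon. To
our knowledge, the linear law has not previously been obtained with a bounded
number of counters, or with a proven inverse-polynomial probability.

The protocol squeezes a coherent state until it contains of order $\alpha$
photons, and then projects it on even photon numbers without absorbing it.
Several ingredients are borrowed. Menzies and Filip \cite{menzies} used Gaussian
operations to shorten the Fock expansion of a target. Equal counts behind a
balanced beam splitter select even photon numbers \cite{holland}, and Thekkadath
\emph{et al.} \cite{thekkadath} built on this an even-parity detector that
prepares a CSS from a coherent state and a two-mode squeezed vacuum. Their
method relies on a narrow, nearly symmetric photon-number distribution, and the
count is of order $\alpha^2$. We use two such detections in a number-state
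teleporter \cite{pegg,kitagawa}. The resulting operation is diagonal in the Fock
basis, so it also works on the broad distribution of a strongly squeezed input.

\section{Protocol}

The quadratures satisfy $[\hat x,\hat p]=i$. We take $\alpha>0$ and write
$k=\sqrt2\,\alpha$, so that the two components of the CSS are centered on
$x=\pm k$. As in \cite{takase,hanamura,korolev}, each beam is described by one
temporal mode and the counters resolve the photon number. Losses are introduced
in Section~\ref{sec:loss}.

\subsection{Optical Parametric Oscillators}
\begin{itemize}
\item Choose a parameter $\nu>0$, which sets the fidelity ($\nu=2.25$ for 99\%).
Put $m=\lceil\nu k/2\rceil$ and $\sigma^2=k^2/2m$. The amplitude is assumed
large enough that $\sigma\ge1$ and $m\ge2$.
\item Pump two type-II OPOs so that each emits
$\sqrt{1-\lambda^2}\sum_l\lambda^l\ket{l,l}$ with $\lambda^2=e^{-1/m}$. Call
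$O$ and $A$ the two modes of the first, and $B$ and $C$ those of the second.
Mode $O$ is the output.
\item Displace the squeezed vacuum of a type-I OPO to prepare, in a mode $D$,
the state $\ket{\phi}=\hat S\ket{\alpha}=\sum_n\phi_n\ket n$. Here $\hat S$ is
the squeezer that divides $x$ by $\sigma$. This state has
$\langle\hat x\rangle=\sqrt{2m}$, and variances $1/2\sigma^2$ in $x$ and
$\sigma^2/2$ in $p$.
\end{itemize}

\subsection{Conditional Preparation: counting on the Heralding Paths}
\begin{itemize}
\item Tap mode $C$ with a beam splitter of amplitude transmission
$\tau=e^{-1/m}$. Require exactly one photon in the reflected beam.
\item Mix $D$ with the transmitted part of $C$ on a balanced beam splitter.
Require the counts $(m,m)$.
\item Mix $A$ with $B$ on a second balanced beam splitter. Require the counts
$(m+1,m)$.
\item Keep the run when the three conditions are met. The total count is
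$N=4m+2$.
\end{itemize}

\subsection{Conditional Preparation of the Even or Odd Superposition}
\begin{itemize}
\item Use mode $O$ directly if the squeezed CSS $\hat S\ket{\Psi_+}$ is wanted.
\item To obtain $\ket{\Psi_+}$, apply $\hat S^\dagger$ to mode $O$. This step
commutes with the counting. It can therefore be included in the Gaussian
resource, which can be made from off-line squeezers and linear optics
\cite{braunstein}.
\item To obtain the odd state $\ket{\Psi_-}$ targeted in \cite{morin}, finally
displace $p$ by $\pi/2k$.
\end{itemize}

\section{Representative Results}

All limits are taken for $\alpha\to\infty$. We will use Mehler's formula: for
$-1<z\le1$ and a state with Wigner function $W$,
\begin{equation}\label{eq:mehler}
\langle z^{\hat n}\rangle=\frac{2}{1+z}\int W(x,p)\,
\exp\Big[-\frac{1-z}{1+z}(x^2+p^2)\Big]\,dx\,dp .
\end{equation}

\subsection{For the three OPOs and the generation of large CSS}

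Let $\mathbb E$ denote the average over $p$ with density $e^{-p^2}/\sqrt\pi$.
Put $t=p^2/\nu^2$ and
\[
g=e^{t}\sqrt{\frac{1-t}{1+t}}\quad\text{for }t<1,\qquad g=0\quad\text{for }t\ge1 .
\]

\begin{theorem}
At fixed $\nu$, the count $N$, the fidelity $F$ with the targeted CSS and the
success probability $P$ satisfy
\begin{equation}\label{eq:main}
\frac N\alpha\to2\sqrt2\,\nu,\qquad
F\to\frac{(\mathbb E g)^2}{\mathbb E g^2}\ge1-\frac{10395}{64\,\nu^{12}},\qquad
\alpha^4P\to\frac{8\,\mathbb E g^2}{\pi^2e^4\nu^4}.
\end{equation}
In particular, for $\nu=2.25$ and all large enough $\alpha$, one has
$N<6.4\,\alpha$, $F>0.99$ and $P>4\times10^{-4}\,\alpha^{-4}$.
\end{theorem}

\begin{proof}
\emph{Heralded state.} Let a balanced beam splitter have inputs $\hat a,\hat b$
and outputs $(\hat a\pm\hat b)/\sqrt2$. The counts $(m,m)$ project its inputs on
\begin{equation}\label{eq:hb}
\frac{(\hat a^{\dagger2}-\hat b^{\dagger2})^m}{2^m\,m!}\ket{0,0}
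=\sum_{j=0}^m h_j\ket{2j,2m-2j},\qquad
h_j=(-1)^{m-j}\sqrt{u_ju_{m-j}},\qquad u_j=4^{-j}\binom{2j}{j}.
\end{equation}
The state selected by $(m+1,m)$ follows by applying
$(\hat a^\dagger+\hat b^\dagger)/\sqrt{2m+2}$ to \eqref{eq:hb}. Its component on
$\ket{2j,l}$, with $l=2m+1-2j$, is $h_j\sqrt{l/(2m+2)}$.

Modes $D$ and $A$ play the role of $\hat a$. By \eqref{eq:hb}, mode $D$ must
contain $2j\le2m$ photons, and mode $C$ must contain $2m-2j$ after the tap. The
second OPO has thus emitted $l=2m+1-2j$ pairs, and the tap contributes the
amplitude $\sqrt{l(1-\tau^2)}\,\tau^{l-1}$. Since $A$ and $B$ contain $2m+1$
photons together, the first OPO has emitted $2j$ pairs. Multiplying the
amplitudes gives the exact unnormalized state of mode $O$:
\begin{equation}\label{eq:out}
(1-\lambda^2)\lambda^{2m+1}\sqrt{\frac{1-\tau^2}{2m+2}}\,
\sum_{j=0}^m w_j\,\phi_{2j}\ket{2j},\qquad
w_j=u_ju_{m-j}\,(2m+1-2j)\,\tau^{2m-2j}.
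\end{equation}
Set $w_j=0$ for $j>m$. The state $\hat S\ket{\Psi_+}$ is the normalized even
part of $\ket\phi$. Hence
\begin{equation}\label{eq:FP}
F=\frac{\big(\sum_jw_j|\phi_{2j}|^2\big)^2}
{\sum_j|\phi_{2j}|^2\,\sum_jw_j^2|\phi_{2j}|^2},\qquad
P=\frac{1+o(1)}{e^2m^4}\sum_jw_j^2|\phi_{2j}|^2 .
\end{equation}

\emph{Photon statistics of the input.} For $\ket\phi$, the Gaussian integral
\eqref{eq:mehler} gives
\[
G(z)=\sum_n|\phi_n|^2z^n=\frac{e^{-(1-z)m/\Delta_x}}{\sqrt{\Delta_x\Delta_p}},
\qquad
\Delta_x=\frac{1+z}2+\frac{1-z}{2\sigma^2},\qquad
\Delta_p=\frac{1+z}2+\frac{(1-z)\sigma^2}2 .
\]
We have $0<\Delta_x\le1$ and
$\Delta_x\Delta_p=(1+z^2)/2+(1-z^2)(\sigma^2+\sigma^{-2})/4\ge1$, so that
\begin{equation}\label{eq:G}
0<G(z)\le e^{-(1-z)m}\qquad(-1<z\le1).
\end{equation}
Consider the measure that gives the mass $2|\phi_{2j}|^2$ to the point $y=j/m$.
Its total mass is $1+e^{-k^2}$. Its Laplace transform at $s>0$ is $G(z)+G(-z)$,
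with $z=e^{-s/2m}$. By \eqref{eq:G}, $G(-z)\to0$. Since $\sigma^2/2m\to1/\nu^2$,
\[
G(z)\to e^{-s/2}\,(1+s/2\nu^2)^{-1/2}=\mathbb E\,e^{-s(1+t)/2}.
\]
By the continuity theorem for Laplace transforms, the measure converges weakly
to the law of $y=(1+t)/2$.

\emph{Limit of the weights.} Induction gives $u_j\le(2j+1)^{-1/2}$, hence
$w_j^2\le(2m+1)/(2j+1)$. By \eqref{eq:G} at $z=1/2$, the probability that
$\ket\phi$ has fewer than $m/2$ photons is at most $(2/e)^{m/2}$. The terms with
$y<1/4$ therefore contribute $o(1)$ to the sums in \eqref{eq:FP}. For $y\ge1/4$
the weights are bounded. As $u_j\sim(\pi j)^{-1/2}$, they converge uniformly on
compact subsets of $[1/4,1)$ to
\[
\frac2\pi\,e^{-2(1-y)}\sqrt{\frac{1-y}{y}},
\]
which equals $2g/\pi e$ at $y=(1+t)/2$. They vanish for $y>1$, and the limit law
has no atom at $y=1$. It follows that
$2\sum_jw_j^q|\phi_{2j}|^2\to(2/\pi e)^q\,\mathbb Eg^q$ for $q=1,2$. Together
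with $m\sim\nu\alpha/\sqrt2$, this gives the three limits in \eqref{eq:main}.

\emph{Bound on the fidelity.} On $[0,1)$, the function $-\ln g$ vanishes at
$t=0$ and has derivative $t^2/(1-t^2)$. This lies between 0 and $3t^2/(1-t^3)$,
the derivative of $-\ln(1-t^3)$. Thus $0\le1-g\le t^3$, which also holds for
$t\ge1$. Consequently
\[
1-\frac{(\mathbb Eg)^2}{\mathbb Eg^2}=\min_c\mathbb E(1-cg)^2
\le\mathbb E(1-g)^2\le\mathbb E\,t^6=\frac{10395}{64\,\nu^{12}} .
\]
For $\nu=2.25$ this is below $0.0097$, and the triangle inequality then gives
$\mathbb Eg^2>0.81$. The stated numbers follow.

Finally, $\hat S^\dagger$ preserves fidelities. The displacement turns the $p$
wave function $\cos(kp)\,e^{-p^2/2}$ of $\ket{\Psi_+}$ into
$\sin(kp)\,e^{-(p-\pi/2k)^2/2}$, whose distance to that of $\ket{\Psi_-}$ tends
to zero. The limit of $F$ is thus the same for the odd state.
\end{proof}

\subsection{For lossy OPOs and counters}\label{sec:loss}

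Let each of the modes $O,A,B,C,D$ have an overall efficiency $\eta=1-\epsilon$.
Uniform loss commutes with passive optics, so $\eta$ can include the escape
efficiency of the OPOs, the propagation and the efficiency of the counters. Let
$F_\eta$ be the fidelity of the heralded state with $\hat S\ket{\Psi_+}$.

\begin{theorem}
For each $\nu$ there is a constant $K$ such that
$F_\eta\ge F_1-K(1-\eta)\,\alpha$ for all $\eta\in(0,1]$ and all large enough
$\alpha$.
\end{theorem}

\begin{proof}
First place the losses of the heralding paths at the counters. The success
probability is then $P_\eta=\eta^Nf(\epsilon)$, where $f$ is a power series with
nonnegative coefficients and $f(0)=P$. Given a success, no heralding photon was
missed with probability $P/f(\epsilon)$, and mode $O$ is then in the state
\eqref{eq:out} before its own loss. The Kraus operator for no loss on $O$ is
$\eta^{\hat n/2}$. It multiplies each term $w_j|\phi_{2j}|^2\ge0$ of the overlap
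by at least $\eta^m$. Therefore
\begin{equation}\label{eq:Feta}
F_\eta\ge\eta^{2m}F_1\,P/f(\epsilon).
\end{equation}

We now bound $P_\eta$ at $\epsilon=1/m$, placing the losses at the sources. Let
$a,b,c,d$ be the photon numbers that reach the balanced beam splitters from
$A,B,C,D$. Let $r$ and $r'$ be the numbers lost from $B$ and $C$, out of $l$
pairs. A success requires
\begin{equation}\label{eq:constraints}
a+b=2m+1,\qquad c+d=2m,\qquad l=b+r=c+1+r' .
\end{equation}
Mode $A$ alone is thermal, and $r,r'$ are recorded by the environment. Since
$a,r,r'$ fix all the other numbers, the alternatives do not interfere. The
probability of each is a product of the following factors.
\begin{itemize}
\item The values $a$ and $l$ have probabilities at most
$(1-\lambda^2)/\eta\le2/m$ and $1-\lambda^2\le1/m$.
\item The losses have probabilities at most $\Lambda_r$ and $\Lambda_{r'}$,
where $\Lambda_r=\binom{2m+1+r}{r}m^{-r}$.
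\item The tap gives one photon with probability at most
$(c+1)(1-\tau^2)\le2(c+1)/m$.
\item The counts $(m,m)$ have probability at most $[(c+1)(d+1)]^{-1/2}$, by
\eqref{eq:hb} and $u_j\le(2j+1)^{-1/2}$.
\item For even $a$, the counts $(m+1,m)$ have probability
$h_{a/2}^2\,b/(2m+2)\le[(a+1)(b+1)]^{-1/2}$. The same bound holds for odd $a$,
by exchanging $a$ and $b$.
\item The value $d$ has a probability $q_d$ which, by \eqref{eq:G}, satisfies
\[
\sum_d\frac{q_d}{d+1}=\int_0^1G(1-\eta+\eta z)\,dz\le\frac1{\eta m}\le\frac2m .
\]
\end{itemize}
From \eqref{eq:constraints}, $c+1\le(b+1)(1+r)$ and $d+1\le(a+1)(1+r')$. Summing
over $d,r,r'$ and using $\sqrt{1+r}\le(3/2)^r$, we find
\[
P_\eta\le\frac4{m^3}\sum_d\frac{q_d}{d+1}
\Big(\sum_r\sqrt{1+r}\,\Lambda_r\Big)^2
\le\frac8{m^4}\Big(1-\frac3{2m}\Big)^{-4m-4}=O(m^{-4}).
\]
The factor $(1-1/m)^{-N}$ is bounded, so Theorem~1 gives $f(1/m)\le K'P$ for a
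constant $K'$. By convexity, $f(\epsilon)\le P(1+K'm\epsilon)$ for
$\epsilon\le1/m$. Then \eqref{eq:Feta} yields $F_\eta\ge F_1-(2+K')m\epsilon$.
This inequality is trivial for $\epsilon>1/m$, and $m=O(\alpha)$.
\end{proof}

\subsection{For arbitrary Gaussian resources and the minimal photon count}

Consider any scheme made of Gaussian states, Gaussian operations and
measurements, photon-number measurements and feed-forward. Suppose that at most
$n$ photons are counted in an accepted run, including those that herald
ancillas. Counting $n$ photons takes $n$ derivatives of a Gaussian Bargmann
function. The output is therefore a mixture of states $\hat U\ket\chi$, where
$\hat U$ is a Gaussian unitary and $\ket\chi$ has at most $n$ photons
\cite{su,stellar}. Its fidelity with the CSS is at most the stellar fidelity
\cite{certif}
\[
F^\star_n(\alpha)=\sup_{\hat U}\,
\bra{\Psi_\pm}\hat U\hat\Pi_n\hat U^\dagger\ket{\Psi_\pm},
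\qquad\hat\Pi_n=\sum_{j\le n}\ket j\bra j .
\]
Conversely, every such state can be approached with $n$ counts \cite{fiurasek}.
Nauth \emph{et al.} \cite{nauth} interpreted $\hat U\hat\Pi_n\hat U^\dagger$ as
an elliptical window in phase space. Numerical optimization shows that the best
window covers either one component or both \cite{thesis,nauth}. The next proof
makes this picture exact in the limit and solves the optimization.

\begin{theorem}
If $n/(\sqrt2\,\alpha)\to\nu\in[0,\infty)$, then for both parities
\[
F^\star_n(\alpha)\to\max\{\tfrac12,\ \erf\nu\}.
\]
The minimal count for a fidelity $F\in(\frac12,1)$ is thus
$(\sqrt2\,\erf^{-1}F+o(1))\,\alpha$. For $F=0.99$, the coefficient is
$2.576\ldots$
\end{theorem}

\begin{proof}
A coherent state gives a fidelity tending to $1/2$, and $F_n^\star$ increases
with $n$. It is thus enough to treat $\nu>0$, for which $n\to\infty$.

\emph{Reduction to a classical problem.} Let
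$\hat Q=\hat U(\hat x^2+\hat p^2)\hat U^\dagger/(2n+1)$, and let $Q(x,p)\ge0$ be
the corresponding quadratic function. Then $\hat U\hat\Pi_n\hat U^\dagger$ is
the projector on $\hat Q\le1$, and the set $\{Q\le q\}$ is an ellipse of area
$\pi(2n+1)q$. Gaussian unitaries act on Wigner functions by an affine change of
variables, so \eqref{eq:mehler} gives, for $s>0$,
\[
\langle e^{-s\hat Q}\rangle=\frac{1}{\cosh\frac s{2n+1}}\int W_\pm\,e^{-s'Q},
\qquad s'=(2n+1)\tanh\frac s{2n+1}.
\]
Here $|e^{-s'Q}-e^{-sQ}|\le(s-s')/s'\to0$. The Wigner function of the CSS is
\[
W_\pm=\frac{W_0\pm\pi^{-1}e^{-x^2-p^2}\cos2kp}{1\pm e^{-k^2}},\qquad
W_0=\frac{e^{-(x-k)^2-p^2}+e^{-(x+k)^2-p^2}}{2\pi},
\]
and its $L^1$ norm is bounded. At fixed $x$, the function $e^{-p^2-sQ}$ has the
form $c\,e^{-\gamma(p-p_0)^2}$ with $0<c\le1$. Its integral against $\cos2kp$ is
at most $\sqrt{\pi/\gamma}\,e^{-k^2/\gamma}\le1/k$ in modulus, whatever
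$\gamma$. Hence
\[
\langle e^{-s\hat Q}\rangle-\int W_0\,e^{-sQ}\to0
\quad\text{uniformly in }\hat U .
\]
By the Weierstrass theorem, any continuous function of $Q\ge0$ with compact
support is a uniform limit of polynomials in $e^{-Q}$. The same convergence
therefore holds for such functions. Let $M(q)$ be the mass of $\{Q\le q\}$ under
$W_0$. Bounding the step at $Q=1$ above and below by continuous functions, we
obtain for each fixed $\delta\in(0,\frac12)$, uniformly in $\hat U$,
\begin{equation}\label{eq:sandwich}
M(1-\delta)-o(1)\le\langle\hat U\hat\Pi_n\hat U^\dagger\rangle
\le M(1+\delta)+o(1).
\end{equation}

\emph{Upper bound.} The vertical chord of the ellipse $\{Q\le1+\delta\}$ at
abscissa $x$ has a half-length $\rho(x)$ of the form
\[
\rho(x)^2=\rho_0^2\,[1-(x-x_0)^2/L^2],\qquad\rho_0L=(2n+1)(1+\delta).
\]
It carries at most the fraction $\erf\rho(x)$ of the density
$e^{-p^2}/\sqrt\pi$. Now $M(1+\delta)$ is the average, over $\xi$ with density
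$e^{-\xi^2}/\sqrt\pi$, of the mean of the fractions carried by the two chords at
$\xi\pm k$. If one chord is empty, this mean is at most $1/2$. Otherwise
\[
\frac{\rho(\xi+k)^2+\rho(\xi-k)^2}2
\le\frac{(\rho_0L)^2}{L^2}\Big(1-\frac{k^2}{L^2}\Big)
\le\Big(\frac{\rho_0L}{2k}\Big)^2 .
\]
Since $\erf$ is increasing and concave on $[0,\infty)$, the mean is then at most
$\erf(\rho_0L/2k)$, which tends to $\erf[(1+\delta)\nu]$. Letting $\delta\to0$
in \eqref{eq:sandwich} gives the upper bound.

\emph{Lower bound.} Take for $\hat U$ the squeezer such that
$Q=x^2/2k^2+2k^2p^2/(2n+1)^2$. At $x=\xi\pm k$ we have $Q\to(1+p^2/\nu^2)/2$. By
dominated convergence, $M(1-\delta)\to\erf(\nu\sqrt{1-2\delta})$. Letting
$\delta\to0$ completes the proof.
\end{proof}

\subsection{For a single counter and the limit of photon subtraction}

Photon subtraction \cite{morin,dakna}, generalized photon subtraction
\cite{takase} and the optimized two-mode generators of \cite{hanamura,korolev}
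all project one mode of a two-mode Gaussian state on a Fock state $\ket n$. None
of them can follow the linear law.

\begin{theorem}
For any sequence of such schemes with $n=o(\alpha^{3/2})$, the fidelity with
$\ket{\Psi_\pm}$ satisfies $\limsup F\le1/2$. A fixed fidelity above $1/2$ thus
requires $\alpha=O(n^{2/3})$.
\end{theorem}

\begin{proof}
A mixed Gaussian state is a mixture of pure ones, so we may take the resource
pure. Integrate its wave function over the counted mode against
$\sum_ne^{-v^2/2}H_n(v)\theta^n/n!=e^{-v^2/2+2\theta v-\theta^2}$, where $H_n$
is the Hermite polynomial. The result is the exponential of a quadratic
polynomial in $p$ and $\theta$. After an arbitrarily small change of the
resource, the coefficient of $\theta^2$ is nonzero. The normalized heralded wave
function is then
\[
\psi(p)=e^{\Gamma(p)}\,e^{-v^2/2}H_n(v),\qquad v=\zeta p+\beta,
\]
with complex $\zeta,\beta$ and a complex quadratic polynomial $\Gamma$. With
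$\ell=\Gamma'$, Hermite's equation reads
\[
(\partial_p-\ell)^2\psi+V\psi=0,\qquad V=\zeta^2(2n+1-v^2).
\]

Suppose that $F$ tends to a limit above $1/2$ along a subsequence. We pass to
further subsequences as needed. The unit vectors $\psi_\pm=e^{\mp ikp}\psi$ have
weak limits $\chi_\pm$ in $L^2$. Both limits are nonzero: otherwise the overlap
of $\psi$ with one coherent component would vanish, and the limit of $F$ would
be at most $1/2$. With $\ell_\pm=\ell\mp ik$,
\begin{equation}\label{eq:ode}
\psi_\pm''-2\ell_\pm\psi_\pm'-\ell_\pm'\psi_\pm+(\ell_\pm^2+V)\psi_\pm=0 .
\end{equation}

Fix a norm on the polynomials of degree at most two. We claim that
$\|\ell_\pm^2+V\|=O(1+\|\ell_\pm\|)$. If not, divide \eqref{eq:ode} by
$\|\ell_\pm^2+V\|$ and take the limit in the sense of distributions. The first
three terms vanish, and a nonzero polynomial times $\chi_\pm$ is zero, which is
impossible.

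Since $\ell_-^2-\ell_+^2=4ik\ell$, the claim gives $k\|\ell\|=O(k+\|\ell\|)$.
Thus $\|\ell\|=O(1)$, and then $\|V-k^2\|=O(k)$. The three coefficients of $V$
give
\[
\zeta^4=O(k),\qquad\zeta^3\beta=O(k),\qquad
\zeta^2(2n+1)-\zeta^2\beta^2=k^2+O(k).
\]
As $n=o(k^{3/2})$, the first relation implies $\zeta^2(2n+1)=o(k^2)$. The third
then gives $|\zeta\beta|\sim k$ and $2n+1=o(|\beta|^2)$, and the second gives
$\zeta=O(1)$.

The zeros $v_j$ of $H_n$ satisfy $|v_j|\le\sqrt{2n+1}=o(|\beta|)$. Uniformly on
bounded intervals of $p$, we therefore have
\[
\frac{\psi'}{\psi}=\ell-\zeta v+\sum_{j=1}^n\frac{\zeta}{v-v_j}
=-\zeta\beta+O(1)+O\Big(|\zeta\beta|\frac{n}{|\beta|^2}\Big)
=-\zeta\beta+o(k).
\]
Let $c$ be a limit of $-\zeta\beta/k$. Then
$\psi_\pm'/k=(c\mp i+o(1))\psi_\pm$ on bounded intervals. The left side tends to
zero as a distribution, so $(c\mp i)\chi_\pm=0$. This requires both $c=i$ and
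$c=-i$, a contradiction.
\end{proof}

\section{Discussion}

At fixed fidelity, the size $\alpha^2$ obtained from $n$ heralding photons grows
as $n$ in the schemes of \cite{ourjoumtsev,takase}, and at most as $n^{4/3}$ for
any two-mode scheme with one counter. In particular, the exponent 0.73 fitted
for the amplitude in \cite{korolev} cannot persist at large $n$. With the
present protocol the size grows as $n^2$, and Theorem~3 excludes any faster
growth. At 99\% fidelity, the count is asymptotically within a factor 2.5 of the
minimum. A factor 2 comes from the two balanced detections, and the rest from
our bound on the flatness of the weights $w_j$. We do not know whether a bounded
number of counters can reach the optimal coefficient.

What does this gain cost? First, it only appears at large amplitude. For
$\alpha=10$ and $\nu=2.25$, the settings are $m=16$, 8~dB of single-mode
squeezing and 18~dB of two-mode squeezing. The total count is 66, with at most
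17 photons on one counter. Extrapolating the fit of \cite{korolev} gives about
31 photons on a single counter, and suggests that our total count is lower only
for amplitudes of several tens. Secondly, the success probability is polynomial
but small, about $5\times10^{-8}$ in this example according to the limit
\eqref{eq:main}. For the amplitudes of current experiments, the methods of
\cite{takase,hanamura,winnel} remain preferable.

Another factor is the quality of the sources. Morin \emph{et al.} \cite{morin}
identified the escape efficiency as the key parameter of an OPO. By Theorem~2,
an overall loss $1-\eta$ allows squeezed CSS of size $\alpha^2$ of order
$(1-\eta)^{-2}$, although the constant in our proof is crude. This concerns the
state before $\hat S^\dagger$, which benefits from the known protection of a CSS
by squeezing \cite{lejeannic}. Finally, with continuous-wave pumping, the
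counters must be made selective to one temporal mode. We have assumed this
selection and have not analyzed its imperfections.

\end{document}
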